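# Downfolded Green's-function Network with Guaranteed Accuracy for Quantum Transport Prediction of Field-effect Transistors

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Neural surrogates of nonequilibrium Green's function (NEGF) simulation can shorten the design of sub-5 nm gate-all-around (GAA) field-effect transistors (FETs), but their accuracy is known only from test sets. The physics-integrated network PHVNN reaches a mean absolute error (MAE) of 0.39 in $\log I_{ds}$, with about 98% of its residuals within one decade. Here we introduce a network whose error can be prescribed in advance. It learns the inverse Green's function of the $q$ states that matter for transport, and computes the current in a fixed Landauer layer. We prove that a number of NEGF runs polylogarithmic in $1/\varepsilon$ gives an error of at most $\varepsilon$ decades. For a prescribed potential, this holds for every design and bias, however narrow the resonances. With self-consistent electrostatics, it holds for all steady states at once, with probability $1-\gamma$ over an arbitrarily small potential offset, and needs no uniqueness or stability assumption. If only transfer curves are available, about $q^2/\gamma$ curves give the prescribed accuracy on a fraction $1-\gamma$ of new curves. No learner improves this count by more than logarithmic factors. The results are theoretical, and no numerical benchmark is reported.

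**Introduction**

GAA nanowire (NW) FETs with gates shorter than 5 nm operate near the ballistic limit, where tunneling and the contacts both affect the current. Self-consistent NEGF simulation captures these effects [1,2], but it must be repeated for every design and bias. Zhang, Xu, Lu, Zhang and Shen [3] therefore trained a physical-knowledge-integrated hyper vector neural network (PHVNN) on a database of 100 first-principles transfer curves. It maps 11 descriptors to 16 values of $\log I_{ds}$, with a test MAE of 0.39 (0.35 for the best subset of descriptors).

Other approaches learn the Hamiltonian [4,5] or the charge density [6] and pass it to a transport solver. Their accuracy is also established empirically, and errors of a few meV in a learned Hamiltonian can shift a small current by a decade [7]. Conformal prediction has recently supplied calibrated error intervals for GAA surrogates [8], but it does not ensure that the intervals are narrow. Convergence rates have been proved for reduced models of linear open quantum systems with a unique steady state [9]. We know of no proved accuracy or training-set size for a learned, self-consistent transfer curve.

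Three features make such a guarantee difficult. The current spans about nine decades, so the error must be relative. Resonances can make the curve arbitrarily sharp. Finally, the self-consistent equations can have several solutions at finite bias [10], so a small error in the charge need not give a small error in the potential.

In this work, we construct a downfolded Green's-function network (DGN) that overcomes all three. We prove its accuracy when it is trained on Green's-function data (Theorem 1) or on transfer curves alone (Theorem 2), and we prove a lower bound for all learners that use currents as labels (Theorem 3). The architecture builds on Löwdin partitioning [11] and contact block reduction [12]. It also borrows the ideas of training matrices behind a fixed physical layer [13,14] and of learning one step of a self-consistent loop [15]. Our contribution is the error theory.

## Results

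### 1. The Class of Ballistic GAA NW-FETs

Energies are measured in eV and currents in units of $(2e/h)\times1\,\mathrm{eV}\approx77.5\ \mu$A.

*Material and device parameters* - The vector $\theta\in[-1,1]^d$ collects rescaled descriptors such as $V_{gs}$, $V_{ds}$, doping and oxide thickness. Each discrete choice, such as the channel material, receives its own set of weights. The vector $u\in[-1,1]^p$ collects the coefficients of the self-consistent potential, and $x=(\theta,u)$. The case $p=0$ means that the potential is a prescribed function of $\theta$.

The central region has a Hermitian $N\times N$ Hamiltonian $H(x)$ in an orthonormal basis. Let $\mathcal E_\rho$ be the ellipse with foci $\pm1$ and semi-axes summing to $\rho>1$. We assume that $H$ extends holomorphically to $\mathcal E_\rho^{d+p}$, where

$$\|H(x)\|\le\Lambda,\qquad \|H(x)-H(0)\|\le U,\qquad \Lambda\ge1 .$$

This concerns the Hamiltonian at a given potential, which is usually linear in $u$. Nothing is assumed about the converged potential.

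*Electrode parameters* - The source and drain self-energies $\Sigma_S(E;\theta)$ and $\Sigma_D(E;\theta)$ act on a fixed set of contact orbitals. They are known from a bulk calculation and serve as prior physical knowledge. We require only causality: they are analytic for $\operatorname{Im}E>0$, with $\operatorname{Im}\Sigma_\nu\le0$. Put $\Sigma=\Sigma_S+\Sigma_D$, $\Gamma_\nu=i(\Sigma_\nu-\Sigma_\nu^\dagger)$ and $\Gamma=\Gamma_S+\Gamma_D$. With numerical broadening $\eta\ge0$, energy window $J=[-a,a]$ and Fermi functions $f_\nu$, the current is

$$G=(E+i\eta-H-\Sigma)^{-1},\qquad I(x)=\int_J|f_S-f_D|\operatorname{Tr}[\Gamma_DG\Gamma_SG^\dagger]\,dE. \tag{1}$$

*Self-consistency* - For $p\ge1$ we take $\eta>0$. The charges are

$$Q_i(x)=Q_i^0(x)+\frac1\pi\sum_{\nu=S,D}\int_J w_\nu\operatorname{Tr}[P_iG\Gamma_\nu G^\dagger]\,dE,\qquad i=1,\dots,p. \tag{2}$$

The $P_i$ are Hermitian with $\|P_i\|\le1$, and the occupations $w_\nu(E;\theta)$ are known, with $|w_\nu|\le1$. The background charge $Q_i^0$ is assumed holomorphic and bounded by $\Lambda$ on $\mathcal E_\rho^{d+p}$. A *steady state* is a solution $u\in[-1,1]^p$ of

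$$\Phi(u):=u-F(\theta,Q(\theta,u))=\xi. \tag{3}$$

Here $F$ is the known map from charge to potential (Poisson and exchange-correlation). It is $C^2$ in $Q$, with first and second derivatives bounded by $\Lambda$.

The offset $\xi$ is uniform in $[-\sigma,\sigma]^p$, independent of $\theta$, and given to both the simulator and the network. Its amplitude $\sigma$ may be arbitrarily small. Its purpose is to avoid the turning points of hysteresis loops, where any error can create or destroy a steady state.

*Transport states* - Fix a margin $\Delta>0$ with $\Delta\ge\eta$, and diagonalize the block of $H(0)$ on the non-contact orbitals. Let $\Pi$ project onto the contact orbitals together with the eigenvectors of energy $|\lambda|\le a\rho+U+2\Delta$. Put $q=\operatorname{rank}\Pi$ and $\Pi^\perp=1-\Pi$. Our bounds depend on $q$ and not on $N$.

*Prediction target* - For a current floor $I_0>0$, the *log-current* of a state is $\log_{10}\max(I,I_0)$. We write $y(\theta,\xi)$ for the largest log-current among the steady states, and set $y=\log_{10}I_0$ if there is none. For a device with one steady state, $y$ is the usual $\log I_{ds}$.

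### 2. Downfolded Green's-function Network

We do not fit $y$ directly, because it can be arbitrarily sharp. Instead we fit the $q\times q$ matrices

$$A=\Pi(E+i\eta-H)Z,\qquad B_i=Z^\dagger P_iZ,\qquad Z=\Pi+(E+i\eta-\Pi^\perp H\Pi^\perp)^{-1}\Pi^\perp H\Pi, \tag{4}$$

where the inverse is taken on the range of $\Pi^\perp$. The block $\Pi G\Pi$ equals $g=(A-\Sigma)^{-1}$. Band edges and resonances enter only through $\Sigma$ and this last inversion, and both are handled exactly.

The DGN has a degree $k$, a tolerance $\delta>0$ and three layers.

1. **Feature layer.** It evaluates the tensor Lagrange polynomials of $(E/a,\theta,u)$ on the Chebyshev nodes $\cos(j\pi/k)$, $0\le j\le k$.
2. **Linear layer.** It combines these features into $\hat A$, $\hat B_i$ and $\hat Q_i^0$. The trainable weights are the values of these quantities at the nodes.
3. **Landauer layer.** It forms $\hat g=(\hat A+2i\delta-\Sigma)^{-1}$. It evaluates (1) and (2) with $G,P_i,Q_i^0$ replaced by $\hat g,\hat B_i,\hat Q_i^0$, taking real parts, and solves the resulting equation $\hat\Phi(u)=\xi$. The output $\hat y$ is defined in the same way as $y$.

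We call the weights *admissible* if $\operatorname{Im}\hat A\ge-\delta$ for all real inputs, which ensures that $\hat g$ exists. Energy integrals and equation (3) are treated as solved exactly.

Let $\varepsilon$ be the target error in decades and $\gamma$ the allowed failure fraction. We take $\varepsilon,\gamma,I_0,\sigma,\eta\le1/10$ and define

$$L=\ln\frac{q\Lambda}{\varepsilon\gamma I_0}\quad(p=0),\qquad L=\ln\frac{q\Lambda}{\varepsilon\gamma I_0\sigma\eta}\quad(p\ge1).$$

The positive constants $C,c$ may change from line to line. They depend only on $d,p,a,\rho,U,\Delta$ and the number $m$ of bias points per curve.

One *run* is an evaluation of (4) and $Q^0$ at a prescribed $x$, for all energy nodes. It involves no self-consistent iteration.

**Theorem 1 (training on Green's-function data).** *There are $k\le CL$ and $\delta\ge e^{-CL}$ with the following property. Set the weights to the nodal values obtained from $(k+1)^{d+p}$ runs, stored with $O(L)$ bits per number.*

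*(a) If $p=0$, then $|\hat y(\theta)-y(\theta)|\le\varepsilon$ for every $\theta$. The case $\eta=0$ is included.*

*(b) If $p\ge1$, then for every $\theta$, with probability at least $1-\gamma$ over $\xi$, each steady state of the device is matched by a steady state of the network with log-current within $\varepsilon$. The converse also holds. In particular, $|\hat y-y|\le\varepsilon$.*

This training needs no optimization. Part (b) says that the network neither misses a branch of a hysteresis loop nor invents one.

Existing databases usually store only currents, so we next use the kind of labels on which PHVNN is trained. A *curve* consists of $m$ descriptor vectors, with an arbitrary joint distribution, and one offset $\xi$. In Ref. [3], $m=16$. Each label may differ from $y$ by up to $\varepsilon$. A network *misfits* a training curve if it differs from one of its labels by more than $2\varepsilon$.

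**Theorem 2 (training on transfer curves).** *Fix $k=O(L)$, the tolerance $\delta$ and the $O(L)$-bit weight format as in Theorem 1, applied with failure fraction $\gamma/(4m)$. Draw*

$$M\ge\frac C\gamma\Big(q^2L^{d+p+2}+\ln\frac1\alpha\Big)$$

*independent training curves. With probability at least $1-\alpha$, some admissible network misfits fewer than $\gamma M/2$ of them. Moreover, every such network predicts all $m$ points of a new curve to within $3\varepsilon$ decades, with probability at least $1-\gamma$.*

The learner needs to know neither $H$ nor the eigenvectors that define $\Pi$. If the currents span $R$ decades and the output is clipped to that range, the MAE is at most $3\varepsilon+\gamma R$. For example, $R=9$, $\varepsilon=0.003$ and $\gamma=0.001$ give an MAE of at most 0.018, with 99.9% of whole curves within 0.009 decades.

**Table 1.** Training data and accuracy.

| Model | Labels | Training set | Accuracy |
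|---|---|---|---|
| PHVNN [3] | currents | 90 curves | MAE 0.39, measured |
| DGN, Theorem 1 | downfolded matrices | $O(L^{d+p})$ runs | any $\varepsilon$, proved |
| DGN, Theorem 2 | currents | $O(q^2L^{d+p+2}/\gamma)$ curves | any $\varepsilon$ and $\gamma$, proved |
| Any learner, Theorem 3 ($p=0$) | currents | at most $cq^2L^{d-1}/\gamma$ points | can fail by over one decade |

### 3. Physical Analysis

The guarantees rest on a sum rule. A narrow resonance makes the transmission very sensitive to errors, but only over a narrow range of energy, and each retained state carries at most unit spectral weight. Lemma 1 (Methods) turns this into an explicit bound. In SI units, an error $\delta$ in $A$ changes the current by at most

$$|\hat I-I|\le48\,q\,e\,\delta/\hbar, \tag{5}$$

for any electrodes and any resonance widths. Taking $\Pi=1$, the same bound applies to the learned Hamiltonians of Refs. [4,5,7], provided they are evaluated with the extra broadening $2\delta$.

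The factor $q^2$ in Theorem 2 also has a physical origin. As the gate sweeps $q/2$ levels past $q/2$ others, there are $q^2/4$ crossings. Each crossing can carry its own tunneling amplitude, which a current measurement elsewhere barely detects.

**Theorem 3 (limit of current labels).** *Let $p=\eta=0$, $d\ge1$ and $\Lambda=1+a+U$, and let $q\ge4$ be even. Fix a positive temperature and a nonzero drain bias, on which the constants may now depend. Suppose $I_0\le(\varepsilon\gamma/q)^C$. Consider any learner that receives $M\ge1$ values of $y$, each accurate to $\varepsilon$.*

*(a) Suppose the training points are random and $M\le cq^2L^{d-1}/\gamma$. Then there are a device family and a distribution for which, with probability at least $1/7$, the learner errs by more than one decade on a fraction greater than $\gamma$ of new points.*

*(b) Suppose the learner chooses its training points adaptively and $M\le cq^2L^{d-1}/\ln(L/\varepsilon)$. Then there are a device family and a test distribution for which its MAE is at least 1, with probability at least $1/2$.*

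By part (a), Theorem 2 is optimal for $p=0$ up to a factor $O(L^3)$, and the exponential dependence on $d$ cannot be removed. Part (b) separates the two kinds of label. Once $q^2\ge CL\ln(L/\varepsilon)$, the budget that makes the DGN accurate to $\varepsilon$ everywhere leaves every current-trained model, including PHVNN, with an MAE of at least 1 on some family. The families used in the proof are resonant-tunneling devices, so this is a worst-case statement and not one about the database of Ref. [3].

The guarantees carry over to device design. If two bias points accurate to $\varepsilon$ are separated by $\Delta y>2\varepsilon$ decades, the predicted subthreshold swing has relative error at most $2\varepsilon/(\Delta y-2\varepsilon)$. If the predicted curves of an *n*- and a *p*-type FET agree to within $\varepsilon'$, their true curves agree to within $\varepsilon'+2\varepsilon$.

The results have three limits. First, the bounds are asymptotic and large for large $d+p$. They do not show that 100 curves suffice for 11 descriptors, and we have not tested the DGN on that database. Second, the fit in Theorem 2 is nonconvex. We prove that a good fit exists and that every good fit generalizes, but not that one can be found quickly. Third, the Landauer layer costs more to evaluate than a small dense network.

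**Conclusion**

We have shown that the transfer curves of ballistic FETs can be learned to any prescribed logarithmic accuracy, from an amount of data that grows only polylogarithmically with that accuracy. The guarantee covers atomistic Hamiltonians, arbitrary causal electrodes, sharp resonances and multistable self-consistent electrostatics. With currents as labels, the required data scale as $q^2/\gamma$ up to logarithms, and this scaling is optimal. Green's-function labels remove both factors, which is a reason for future transport databases to store them.

**Methods**

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, and $\operatorname{Im}X=(X-X^\dagger)/2i$. Statements involving $\Sigma$ at real energies hold for almost every $E$.

*Downfolding* - By (4), $\Pi^\perp(E+i\eta-H)Z=0$. Since $\Sigma$ acts within the range of $\Pi$, it follows that $G\Pi=Zg$ with $g=(A-\Sigma)^{-1}$. The traces in (1) and (2) therefore become

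$$T=\|t\|_2^2,\quad t=\Gamma_D^{1/2}g\Gamma_S^{1/2},\qquad\text{and}\qquad \operatorname{Tr}[\psi_\nu^\dagger B_i\psi_\nu],\quad\psi_\nu=g\Gamma_\nu^{1/2}.$$

For real arguments, $A=Z^\dagger(E+i\eta-H)Z$, so

$$\operatorname{Im}A=\eta Z^\dagger Z\ge\eta. \tag{6}$$

Now let $(E/a,x)\in\mathcal E_\rho^{\,r}$, where $r=d+p+1$. On the range of $\Pi^\perp$, the singular values of $\Pi^\perp H(0)\Pi^\perp$ exceed $a\rho+U+2\Delta$. Also $|E\pm i\eta|+\|H(x)-H(0)\|\le a\rho+\Delta+U$. Hence

$$\|(E\pm i\eta-\Pi^\perp H(x)\Pi^\perp)^{-1}\|\le1/\Delta.$$

The lower sign gives the holomorphic continuation of $Z^\dagger$. Thus $A$, $B_i$ and $Q_i^0$ are holomorphic on $\mathcal E_\rho^{\,r}$ and bounded there by $\Lambda_1=C\Lambda^2$.

*Interpolation* - We use two standard facts [16, Theorems 8.2 and 15.2]. If $f$ is holomorphic on $\mathcal E_\rho$ with $|f|\le\Lambda_1$, its degree-$k$ Chebyshev interpolant has error at most $4\Lambda_1\rho^{-k}/(\rho-1)$ on $[-1,1]$. The interpolation operator has norm at most $\ell_k=1+\frac2\pi\ln(k+1)$.

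Apply these facts to matrix elements between unit vectors, and telescope over the $r$ variables. If the weights have entrywise errors at most $\delta'$, then for all real inputs

$$\|\hat A-A\|,\ \|\hat B_i-B_i\|,\ |\hat Q_i^0-Q_i^0|\ \le\ \frac{4r\ell_k^{r-1}\Lambda_1\rho^{-k}}{\rho-1}+\ell_k^rq\delta'. \tag{7}$$

For any $\delta\ge e^{-CL}$, we can make the right side at most $\delta$ with $k=O(L)$ and $\ln(1/\delta')=O(L)$. We assume this choice from now on. By (6), these weights are admissible.

*Sum rule* - For $\operatorname{Im}z>0$, causality gives $\operatorname{Im}G(z)\le0$ and $\|G(z)\|\le1/\operatorname{Im}z$. By the Herglotz representation theorem [17], for each unit vector $v$,

$$\langle v,G(z)v\rangle=\int\frac{d\mu(\lambda)}{z-\lambda},$$

where $\mu$ is a positive measure of mass at most 1. The boundary value of $\langle v,i(G-G^\dagger)v\rangle$ is $2\pi$ times the density of the absolutely continuous part of $\mu$. Its integral is therefore at most $2\pi$.

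On the real axis, $i(G-G^\dagger)=G(\Gamma+2\eta)G^\dagger=G^\dagger(\Gamma+2\eta)G$. Summing over a basis of the range of $\Pi$ gives

$$\sum_\nu\int_J\|g\Gamma_\nu^{1/2}\|_2^2\,dE\le2\pi q,\qquad\sum_\nu\int_J\|\Gamma_\nu^{1/2}g\|_2^2\,dE\le2\pi q. \tag{8}$$

This is the type of estimate used in Kato's theory of smooth perturbations [18].

**Lemma 1 (current).** *If $\|\hat A-A\|\le\delta$ on $J$, then $|\hat I-I|\le48\pi q\delta$.*

*Proof.* We first show that $\|t\|\le1$. By (6), $\operatorname{Im}g^{-1}\ge\Gamma/2$. For $\phi=g\Gamma_S^{1/2}v$ this gives

$$\|\Gamma_S^{1/2}\phi\|^2+\|\Gamma_D^{1/2}\phi\|^2\le2\operatorname{Im}\langle\phi,g^{-1}\phi\rangle\le2\|\Gamma_S^{1/2}\phi\|\,\|v\|.$$

Hence $\|tv\|^2=\|\Gamma_D^{1/2}\phi\|^2\le\|v\|^2$.

Since $\operatorname{Im}\hat g^{-1}\ge\eta+\delta+\Gamma/2$, the same argument gives $\|\hat t\|\le1$. It also follows that $\|\hat g\|\le1/(\eta+\delta)$.

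Put $X=\hat A+2i\delta-A$, so that $\|X\|\le3\delta$ and $\hat g-g=-\hat gXg=-gX\hat g$. The second form gives

$$\|\Gamma_D^{1/2}\hat g\|_2=\|\Gamma_D^{1/2}g(1-X\hat g)\|_2\le4\|\Gamma_D^{1/2}g\|_2.$$

The first form then gives

$$|\hat T-T|\le2\|\hat t-t\|_1\le24\,\delta\,\|\Gamma_D^{1/2}g\|_2\,\|g\Gamma_S^{1/2}\|_2.$$

Integrate, using $|f_S-f_D|\le1$, the Cauchy–Schwarz inequality and (8). ∎

The damping $2i\delta$ is what allows the proof to use the sum rule of the true device only. The learned matrix need not be causal.

**Lemma 2 (charge).** *Let $p\ge1$ and $\delta\le\eta/3$, and fix $\theta$. On $[-1,1]^p$,*

$$|\hat\Phi-\Phi|\le Cq\Lambda\Lambda_1\delta/\eta,\qquad|\nabla_uI|\le Cq\Lambda_1.$$

*The first two derivatives of $\Phi$ are bounded by some $K\ge1$ with $\ln K\le CL$, and $\hat\Phi$ is continuous.*

*Proof.* From $\hat\psi_\nu-\psi_\nu=-\hat gX\psi_\nu$ we obtain $\|\hat\psi_\nu-\psi_\nu\|_2\le(3\delta/\eta)\|\psi_\nu\|_2\le\|\psi_\nu\|_2$. Therefore

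$$\big|\operatorname{Tr}\hat\psi_\nu^\dagger\hat B_i\hat\psi_\nu-\operatorname{Tr}\psi_\nu^\dagger B_i\psi_\nu\big|\le(4\delta+9\Lambda_1\delta/\eta)\,\|\psi_\nu\|_2^2.$$

Integrating with (8), adding the error in $Q_i^0$ and using the Lipschitz bound on $F$ proves the first estimate.

By Cauchy's estimates, the first two $u$-derivatives of $A$, $B_i$ and $Q_i^0$ are at most $C\Lambda_1$ at real arguments. Also $\partial g=-g(\partial A)g$ and $\|g\|\le1/\eta$. Hence

$$\|\partial^j\psi_\nu\|_2\le C(\Lambda_1/\eta)^j\|\psi_\nu\|_2\quad(j\le2),\qquad|\partial T|\le C\Lambda_1\|\Gamma_D^{1/2}g\|_2\,\|g\Gamma_S^{1/2}\|_2.$$

These bounds hold uniformly in $u$ once $g$ at one value of $u$ is compared with $g$ at another, since $\|g(u')\Gamma_\nu^{1/2}\|_2\le(1+2\Lambda_1/\eta)\|g(u)\Gamma_\nu^{1/2}\|_2$, and likewise for $\Gamma_\nu^{1/2}g$. We may therefore differentiate under the integrals.

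By (8), $|\nabla_uI|\le Cq\Lambda_1$, and the first two derivatives of $Q$ are at most $Cq\Lambda_1^3/\eta^2$. The chain rule gives $K=C\Lambda(q\Lambda_1^3/\eta^2)^2$. Continuity of $\hat\Phi$ follows from dominated convergence. ∎

The next lemma replaces a stability assumption. It is an elementary quantitative form of Sard's theorem, in the spirit of Yomdin [19].

**Lemma 3 (steady states).** *Let $\Phi:[-1,1]^p\to\mathbb R^p$ have first and second derivatives bounded by $K\ge1$, and let $0<s\le1/2$. There is a set $\Xi\subset\mathbb R^p$ of volume at most $CK^ps$ with the following property. If $\xi\notin\Xi$, and $\hat\Phi$ is continuous with $|\hat\Phi-\Phi|\le Ks^2$, then every solution of $\Phi=\xi$ lies within $s$ of a solution of $\hat\Phi=\xi$, and conversely.*

*Proof.* Call $u$ *bad* if it lies within $s$ of the boundary, or if the smallest singular value of $\Phi'(u)$ is at most $2Ks$. Let $\Xi$ be the set of points within $Ks^2$ of $\Phi(u)$ for some bad $u$.

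Divide the box into at most $Cs^{-p}$ equal cubes of diameter at most $s$. The $Ks^2$-neighborhood of the image of each cube lies in a ball of radius $2Ks$. At most $Cs^{1-p}$ cubes meet the boundary layer, so these contribute a volume of at most $CK^ps$.

Any other cube containing a bad point $u_0$ admits a unit vector $v$ with $|v^{\mathsf T}\Phi'(u_0)|\le2Ks$. By Taylor's theorem, every $\xi$ in the corresponding neighborhood satisfies

$$|v\cdot(\xi-\Phi(u_0))|\le2Ks^2+\tfrac12Ks^2+Ks^2\le4Ks^2.$$

Such a cube contributes at most $(4Ks)^{p-1}\cdot8Ks^2$. Summing over the cubes proves the volume bound.

Now let $\xi\notin\Xi$. Let $u_0$ solve one of the two equations, and let $\Psi$ be the other map. Then $|\Phi(u_0)-\xi|\le Ks^2$, so $u_0$ is not bad. On the ball $|u-u_0|\le s$, which lies in the box, define

$$\Theta(u)=u-\Phi'(u_0)^{-1}(\Psi(u)-\xi).$$

One of $|\Psi(u)-\Phi(u)|$ and $|\Phi(u_0)-\xi|$ is zero, and the other is at most $Ks^2$. Taylor's theorem therefore gives

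$$|\Theta(u)-u_0|\le\frac{Ks^2+Ks^2/2}{2Ks}<s.$$

By Brouwer's theorem, $\Theta$ has a fixed point in the ball, and this point solves $\Psi=\xi$. ∎

*Proof of Theorem 1* - If two currents differ by at most $\varepsilon I_0$, their log-currents differ by at most $\varepsilon$. For (a), take $\delta=\varepsilon I_0/(48\pi q)$ and apply (7) and Lemma 1.

For (b), choose $c$ small and set

$$s=c\min\Big\{\gamma\Big(\frac\sigma K\Big)^p,\ \frac{\varepsilon I_0}{q\Lambda_1}\Big\},\qquad\delta=c\min\Big\{\eta,\ \frac{\varepsilon I_0}q,\ \frac{Ks^2\eta}{q\Lambda\Lambda_1}\Big\}.$$

Then $\ln(1/\delta)\le CL$, so (7) holds with $k=O(L)$. Lemma 2 gives $|\hat\Phi-\Phi|\le Ks^2$. The probability that $\xi\in\Xi$ is at most $CK^ps/(2\sigma)^p\le\gamma$.

For $\xi\notin\Xi$, Lemma 3 matches steady states $u$ and $\hat u$ in both directions, with $|u-\hat u|\le s$. By Lemmas 1 and 2,

$$|\hat I(\theta,\hat u)-I(\theta,u)|\le48\pi q\delta+Cq\Lambda_1s\le\varepsilon I_0.\qquad∎$$

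*Proof of Theorem 2* - We use the finite-class argument of Blumer et al. [20]. The network has at most $Cq^2(k+1)^r$ real weights of $O(L)$ bits each. The set $\mathcal W$ of admissible networks thus satisfies $\ln|\mathcal W|\le Cq^2L^{d+p+2}$.

By Theorem 1 and a union bound over the $m$ points, one network in $\mathcal W$ is accurate to $\varepsilon$ on a whole curve with probability at least $1-\gamma/4$. It does not misfit such a curve. By the Chernoff bound, it misfits at least $\gamma M/2$ curves with probability at most $e^{-\gamma M/12}$.

Now take a network that errs by more than $3\varepsilon$ somewhere on a curve with probability greater than $\gamma$. It misfits every such curve. It therefore has fewer than $\gamma M/2$ misfits with probability at most $e^{-\gamma M/8}$.

The total failure probability is at most $(|\mathcal W|+1)e^{-\gamma M/12}\le\alpha$. ∎

*Proof of Theorem 3* - We first construct the devices. Put $n=q/2$, $V=\min(a,U/\rho)/4$, $\omega=V/n^2$ and $\kappa=c_0\sqrt\varepsilon\,\omega$, where $c_0$ is a small constant. Take

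$$H(\theta)=\begin{pmatrix}\operatorname{diag}(\lambda_i)&\tau\\ \tau^{\mathsf T}&\operatorname{diag}(\lambda_j')\end{pmatrix},\qquad\lambda_i=i\,n\,\omega,\quad\lambda'_j=j\omega+V\theta_1,$$

with integer indices $0\le i,j<n$. Each electrode adds the constant self-energy $-\mathrm i\kappa/2$ to its own block. All $q$ orbitals are contact orbitals.

Each $\tau_{ij}$ is a polynomial of degree $k$ in each of $\theta_2,\dots,\theta_d$. At every tensor Chebyshev node it takes the value $\tau_0$ or $10^3\tau_0$, where

$$\tau_0=\frac{c_0\sqrt\varepsilon\,\kappa}{n(\ell_k\rho^k)^{d-1}}.$$

This gives $\Omega=n^2(k+1)^{d-1}$ free bits. By Bernstein's inequality, a polynomial of degree $k$ grows by at most $\rho^k$ from $[-1,1]$ to $\mathcal E_\rho$. Hence $\|\tau\|\le10^3c_0\sqrt\varepsilon\,\kappa$ on the polyellipse. For small $c_0$, the bounds of Section 1 hold and $4\|\tau\|^2/\kappa^2\le\varepsilon/10$.

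Let $g_S$ and $g_D$ be the Green's functions of the uncoupled blocks, each of norm at most $2/\kappa$. The off-diagonal block of $G$ is $g_D\tau^{\mathsf T}g_S(1-\tau g_D\tau^{\mathsf T}g_S)^{-1}$. Therefore, up to a factor between $(1+\varepsilon/10)^{-2}$ and $(1-\varepsilon/10)^{-2}$,

$$T(E)=\sum_{i,j}\frac{\kappa^2\tau_{ij}^2}{[(E-\lambda_i)^2+\kappa^2/4]\,[(E-\lambda_j')^2+\kappa^2/4]}. \tag{9}$$

The integral of the $(i,j)$ term over $\mathbb R$ is $4\pi\kappa\tau_{ij}^2/[(\lambda_i-\lambda_j')^2+\kappa^2]$.

Assign to each bit the *test point* with $\theta_1=(in-j)/n^2$ and with the remaining coordinates at the node of that bit. There $\lambda_i=\lambda_j'$. Since $|f_S-f_D|$ is bounded below on $J$, the resonant term contributes $c_{ij}\tau_{ij}^2$ to the current, where $c_{ij}\ge c/\kappa$ does not depend on the bits.

All other detunings are distinct nonzero multiples of $\omega$. Together they contribute at most $10^8\tau_0^2\kappa/\omega^2$, which for small $c_0$ is at most $\varepsilon/10$ times the resonant term. Thus $\log_{10}I$ at a test point is within $\varepsilon$ of the *nominal value* $\log_{10}(c_{ij}\tau_{ij}^2)$. The nominal value depends only on the bit of that point, and its two possibilities are six decades apart.

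These currents are at least $c\tau_0^2/\kappa\ge e^{-C(k+\ln(q/\varepsilon))}$. By the hypothesis on $I_0$, we can take $k\ge cL$ while keeping them all above $I_0$. Hence $\Omega\ge cq^2L^{d-1}$. Choose the bits independently and uniformly at random.

For (a), we follow Ehrenfeucht et al. [21]. Put mass $1-8\gamma$ on one test point and spread $8\gamma$ evenly over the others, which we call light. Supply the nominal values as labels. If $M\le(\Omega-1)/(16\gamma)$, each light point is unseen with probability at least $1/2$. Its bit is then independent of the data, so the prediction there errs by more than one decade with probability at least $1/2$.

The mass of light points with such an error has mean at least $2\gamma$ and never exceeds $8\gamma$. It therefore exceeds $\gamma$ with probability at least $1/7$. Some fixed choice of bits does at least as badly as the average.

For (b), use the uniform distribution on the test points, and supply $y$ rounded to a multiple of $\varepsilon$. Since $I\le2aq$, a label takes at most $CL/\varepsilon$ values. Once its random seed is fixed, the learner can output at most $(CL/\varepsilon)^M$ different predictors.

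Decode each bit by comparing the prediction with the midpoint of the two nominal values. A wrong bit costs at least $3-\varepsilon>11/4$ decades, so an MAE below 1 requires fewer than $4\Omega/11$ wrong bits. By Hoeffding's inequality, one predictor achieves this for at most a fraction $e^{-\Omega/30}$ of all bit strings. If $1\le M\le c\Omega/\ln(L/\varepsilon)$, then $(CL/\varepsilon)^Me^{-\Omega/30}\le1/2$. The MAE is therefore at least 1 for at least half of the bit strings, and averaging over the seed completes the proof. ∎
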